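\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{\bf Stationary fluid potentials and the first law\\ of black hole mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\de}{\delta}
\newcommand{\dee}{\partial}
\newcommand{\eps}{\boldsymbol{\epsilon}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\syp}{\boldsymbol{\Theta}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
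\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\maketitle

\begin{abstract}
The Noether charge method gives a first law of black hole mechanics made of surface integrals alone, provided that every field in the Lagrangian shares the symmetry of the background. The potentials of a perfect fluid usually do not. Iyer obtained such a law only for isentropic flows without angular momentum, and for restricted perturbations. He asked whether some variational principle represents all stationary axisymmetric flows by stationary axisymmetric fields. We show that none does, for any non-barotropic equation of state: given a local Lagrangian with finitely many fields, of any derivative order, a generic such flow has no invariant representation even locally. We then remove the restrictions on the first law. For every stationary flow around a black hole, with arbitrary entropy, rotation and circulation, we construct a covariant Lagrangian, adapted to that flow, in which all the background fields are smooth and stationary and all perturbations are represented. The fluid enters the resulting first law through one charge at spatial infinity. For differentially rotating isentropic tori we obtain a law with only surface integrals from a single Lagrangian, which depends on nothing but the equation of state. In the Appendix we show that if only the solutions of one fixed theory of gravity need be represented, then Iyer's question has an affirmative answer, by a construction whose first law is empty.
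\end{abstract}

\section{Introduction}
Consider a black hole with stationary and axial Killing fields $\xi^a$ and $\varphi^a$, surrounded by a perfect fluid with four-velocity $U^a=v^a/|v|$, where $v^a=\xi^a+\Omega\varphi^a$. Bardeen, Carter and Hawking \cite{bch} showed that neighbouring solutions of this kind in general relativity are related by
\be
\de M=\frac{\kappa}{8\pi}\de A+\Omega_H\de J_H
+\int_\Sigma\left[\tmu\,\de\bN+\tT\,\de(s\bN)+\Omega\,\de(j\bN)\right].
\label{bch}
\ee
Here $M$ is the ADM mass, and $\kappa$, $A$, $\Omega_H$ and $J_H$ are the surface gravity, area, angular velocity and angular momentum of the hole. The slice $\Sigma$ runs from the horizon to infinity. The three-form $\bN$ is the particle current, $s$ and $j$ are the entropy and angular momentum per particle, and $\tmu$ and $\tT$ are the redshifted chemical potential and temperature. In general $\tmu$, $\tT$ and $\Omega$ all vary through the fluid.

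Wald \cite{Wald} and Iyer and Wald \cite{IW} derived a first law for any diffeomorphism covariant Lagrangian. It contains only integrals over the bifurcation sphere $\cH$ and the sphere at infinity $S^\infty$. Their derivation requires the fields which appear in the Lagrangian (the {\em dynamical} fields) to be stationary in the background. For a fluid these fields are potentials, and they typically grow with time even when the flow is steady.

Iyer \cite{Iyer} studied this difficulty and obtained two first laws. One keeps a volume integral and extends (\ref{bch}) to arbitrary perturbations and to other theories of gravity. The other has only surface integrals and is based on Carter's Lagrangian \cite{carter}. It is restricted in three ways: the fluid must be isentropic, the background must have $j=0$ and a constant Bernoulli function, and not every perturbation of the flow is represented. Iyer therefore asked (\cite{Iyer}, section 3) whether there is a variational principle in which every stationary axisymmetric flow has stationary axisymmetric dynamical fields. An argument of Schutz and Sorkin \cite{ss} shows that the physical fields themselves cannot serve as these fields. It does not exclude potentials whose perturbations extend outside the fluid.

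Subsequent work has developed the law with volume integrals. Friedman, Ury\=u and Shibata \cite{FUS} proved it for general flows with a single Killing field, and it has been extended to magnetised and charged fluids \cite{UGM,Shi}. Green, Schiffrin and Wald \cite{GSW} showed for stars that it reduces to a relation among the total charges in thermodynamic equilibrium, where $\tmu$, $\tT$ and $\Omega$ are constant. Prabhu \cite{Prabhu} extended the Noether charge method to fields which are stationary only up to the action of a finite-dimensional gauge group. To our knowledge Iyer's question has remained open, and his restrictions have not been removed. We address both problems here.

In section 2 we prove a general result about Lagrangians with auxiliary fields. If the auxiliary equations can be solved for generic external fields, and the response to those fields is local, then the response satisfies the Helmholtz condition.

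In section 3 we use this to answer Iyer's question in the negative (Theorem 1). Stationary axisymmetric flows contain two free functions on the meridional plane whose response violates the Helmholtz condition. The number of dynamical fields, their tensor type, the derivative order and the gauge symmetries of the Lagrangian are all arbitrary. As in \cite{Iyer}, the question concerns a fluid on a given spacetime, whose metric need not solve any particular field equation. The Appendix shows that this qualification is necessary.

In section 4 we give two first laws with only surface integrals, each for an arbitrary metric theory of gravity and for all perturbations of the physical fields. The first (Theorem 2) applies to any stationary flow, circular or not, and reads
\be
\de M=\frac{\kappa}{2\pi}\de\cS+\Omega_H\de J_H+\de\int_{S^\infty}\bbe ,
\label{intro1}
\ee
where $\cS$ is the Wald entropy and $\bbe$ is a two-form built from the dynamical fields. Its Lagrangian contains a function chosen to suit the background. Theorem 1 shows that some such choice is unavoidable if the dynamical fields are to have both symmetries. The second (Theorem 3) applies to isentropic tori with differential rotation, and comes from one fixed Lagrangian:
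\be
\de M=\frac{\kappa}{2\pi}\de\cS+\Omega_H\de J_H
+\int_{S^\infty}\left(\tmu\,\de\bbe+\Omega\,\de\bbe'\right).
\label{intro2}
\ee
Both laws reduce to (\ref{bch}) where the hypotheses overlap.

\section{A Helmholtz condition for Lagrangians with auxiliary fields}
Suppose that a Lagrangian depends on external fields $u$ and auxiliary fields $\psi$. Suppose also that, when $\psi$ solves its equations, the variational derivative with respect to $u$ equals a given local expression $F[u]$. If $\psi$ could be eliminated smoothly, the linearisation of $F$ would be self-adjoint; this is the Helmholtz condition \cite{Olver}. We need the same conclusion when nothing is known about $\psi$ except that it exists. It may be non-unique, it may depend non-locally or discontinuously on $u$, and its equations may be degenerate.

\subsection{Some preliminaries}
Let $D$ be an open ball in $\mathbb{R}^d$, and fix a smooth function $u_0:\bar D\to\mathbb{R}^m$. Let $\cX$ be the set of smooth functions $u$ on $\bar D$ which agree with $u_0$ to all orders at the boundary, with the $C^\infty$ topology. This is an affine Fr\'echet space. A subset is {\em meagre} if it is a countable union of nowhere dense sets, and by Baire's theorem a meagre set has dense complement.

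The fields $\psi$ have finitely many components. A {\em local expression} is a smooth function of $x$, the fields, and their derivatives up to some finite order, defined on an open set of these arguments. All differential operators are linear with smooth coefficients, and a dagger denotes the formal adjoint, including transposition for matrices.

Our first step shows that, for generic $u$, a solvable system imposes no condition on $\de u$ when it is linearised.

\medskip\noindent{\bf Lemma 1:} Let $R[u,\psi]$ be a finite column of local expressions, with linearisation $R_u\de u+R_\psi\de\psi$. There is a meagre set $\cM\subset\cX$ with the following property. Let $u\notin\cM$, let $\psi$ be a smooth solution of $R[u,\psi]=0$ on an open set $W\subset D$, and let $Y$ be a row of differential operators on $W$. Then $YR_\psi=0$ implies $YR_u=0$.

\medskip\noindent{\bf Proof:}\\
Let $R$ have order $r$. Fix a point $x\in D$ with rational coordinates and an integer $l\ge0$. Let $J_u$ and $J_\psi$ be the finite-dimensional spaces of jets of order $r+l$ of $u$ and $\psi$ at $x$. The components of $R$ and their total derivatives up to order $l$, evaluated at $x$, are finitely many smooth functions $\rho_1,\ldots,\rho_q$ on an open subset of $J_u\times J_\psi$.

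For each subset $I\subset\{1,\ldots,q\}$, let $Z_I$ be the set on which the $\rho_i$ with $i\in I$ vanish and have linearly independent differentials. It is a submanifold. By Sard's theorem \cite{Sard}, the critical values of the projection $Z_I\to J_u$ have measure zero. They are the image of a countable union of compact sets, so they form a countable union of closed nowhere dense sets. The map $\cX\to J_u$ which takes $u$ to its jet is continuous, affine and onto, and hence open. The set of $u$ whose jet is a critical value is therefore meagre. Define $\cM$ to be the union of these sets over all $x$, $l$ and $I$.

Now take $u,\psi,W$ and $Y$ as in the statement. Let $x\in W$ be rational, let $l$ be at least the order of $Y$, and let $z$ be the jet of $(u,\psi)$ at $x$. All the $\rho_i$ vanish at $z$. Choose $I$ so that the $d\rho_i$ with $i\in I$ are a basis for the span of all the $d\rho_i$ at $z$. Then $z\in Z_I$, and the tangent space to $Z_I$ at $z$ is the common kernel of {\em all} the $d\rho_i$. Since $u\notin\cM$, this space projects onto $J_u$.

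In other words, for each $\de u$ there is a $\de\psi$ such that $R_u\de u+R_\psi\de\psi$ vanishes at $x$, together with its derivatives up to order $l$. Applying $Y$ and using $YR_\psi=0$ gives $(YR_u\de u)(x)=0$. As $\de u$ is arbitrary and rational points are dense, $YR_u=0$. $\Box$
\medskip

We shall also need to do linear algebra with differential operators. This is standard when the coefficients form a field (see \cite{Pommaret}), and smooth coefficients can be brought to that case as follows.

Given a nonempty open set $W_0$, use Zorn's lemma to choose a maximal family $\mathfrak{F}$ of nonempty open subsets of $W_0$ which contains $W_0$ and is closed under finite intersections. By maximality, an open subset which meets every member of $\mathfrak{F}$ belongs to $\mathfrak{F}$. Let $\Bbbk$ be the ring of smooth functions defined on members of $\mathfrak{F}$, with two functions identified if they agree on some member. For any such function $f$, the set $\{f\neq0\}$ either belongs to $\mathfrak{F}$ or misses some member. In the first case $f$ is invertible in $\Bbbk$, and in the second $f=0$ in $\Bbbk$. So $\Bbbk$ is a field, closed under differentiation.

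The ring $\cD=\Bbbk[\dee_1,\ldots,\dee_d]$ of differential operators over this field has no zero divisors and is left and right Noetherian. It therefore has a division ring of fractions, in which any finite set of elements has a common left denominator and a common right denominator (\cite{MR}, sections 1.2 and 2.1). Note that a finite set of identities in $\cD$ holds, in the ordinary sense, on some member of $\mathfrak{F}$.

\subsection{The self-adjointness condition}
\noindent{\bf Lemma 2:} Let $L[u,\psi]$ be a local expression, and let $F[u]$ be a column of $m$ local expressions. There is a meagre set $\cM\subset\cX$ with the following property. If $u\notin\cM$, and if some smooth $\psi$ satisfies
\be
\frac{\de L}{\de u}=F[u],\qquad \frac{\de L}{\de\psi}=0
\label{hidden}
\ee
on an open set $W\subset D$, then the linearisation $K$ of $F$ at $u$ satisfies $K=K^\dagger$ on $W$.

\medskip\noindent{\bf Proof:}\\
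Take $\cM$ from Lemma 1, applied to $R=(\de L/\de u-F,\ \de L/\de\psi)$. The second variation of an action is symmetric, so the linearisation of $R$ has the form
\be
R_u=\begin{pmatrix}G-K\\ B\end{pmatrix},\qquad
R_\psi=\begin{pmatrix}B^\dagger\\ C\end{pmatrix},\qquad
G=G^\dagger,\quad C=C^\dagger .
\ee
Suppose that $K\neq K^\dagger$. Then some coefficient of $K-K^\dagger$ is nowhere zero on a nonempty open set $W_0\subset W$. Construct $\cD$ from this $W_0$.

Let $Y$ be a row over the division ring with $YR_\psi=0$. After clearing a left denominator, this is an identity between differential operators on some open set. Lemma 1 then gives $YR_u=0$. Thus every row which annihilates the columns of $R_\psi$ also annihilates those of $R_u$. Over a division ring, this means that each column of $R_u$ is a right linear combination of the columns of $R_\psi$. Clearing a right denominator, we obtain a nonzero $Q\in\cD$ and a matrix $S$ over $\cD$ such that
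\be
(G-K)Q=B^\dagger S,\qquad BQ=CS .
\ee
It follows that
\be
Q^\dagger KQ=Q^\dagger GQ-(BQ)^\dagger S=Q^\dagger GQ-S^\dagger CS .
\ee
The right side is self-adjoint, so $Q^\dagger(K-K^\dagger)Q=0$. Since $\cD$ has no zero divisors, $K-K^\dagger$ vanishes on some nonempty open subset of $W_0$. This contradicts the choice of $W_0$. $\Box$

\section{Perfect fluids, and an obstruction to invariant potentials}
We describe a perfect fluid by its entropy per particle $s$ and its momentum one-form $\pi_a=\mu U_a$, where $\mu$ is the enthalpy per particle. The equation of state gives the pressure $P(\mu,s)$. The number density $n$, temperature $T$, energy density $\rho$ and stress-energy tensor follow from
\be
dP=n\,d\mu-nT\,ds,\qquad \rho=n\mu-P,\qquad T^{ab}=n\mu U^aU^b+Pg^{ab}.
\label{thermo}
\ee
Forms are written in bold face, a centred dot denotes contraction with the first index, and $\eps$ is the volume form. The particle current is $\bN=nU\cdot\eps$, which has the opposite sign to that of \cite{Iyer}. By a {\em configuration} we mean a triple $(g_{ab},\bpi,s)$ satisfying
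\be
d\bN=0,\qquad U\cdot d\bpi=T\,ds,\qquad U\cdot ds=0,
\label{euler}
\ee
the last two equations being imposed where $n>0$. Since $\mu^2=-g^{ab}\pi_a\pi_b$, any variation of these fields obeys
\be
\de(P\eps)=\tfrac12T^{ab}\de g_{ab}\,\eps-\de\bpi\wedge\bN-nT\,\de s\,\eps .
\label{varP}
\ee

From (\ref{thermo}) and $\dee n/\dee s=-\dee(nT)/\dee\mu$ one finds
\be
d\rho\wedge dP=n^2\mu^2\,\frac{\dee(T/\mu)}{\dee\mu}\,d\mu\wedge ds .
\ee
We call a state {\em non-barotropic} if $\dee(T/\mu)/\dee\mu\neq0$ there. A fluid has such states unless its energy density is locally a function of the pressure alone. An ideal gas of massive particles is an example.

To make Iyer's question precise we adopt a weak definition, since this strengthens a negative answer. A {\em fluid Lagrangian} is any covariant four-form $\bL_f$ which is a local expression in the metric and finitely many tensor fields $\psi$. We say that $\psi$ {\em represents} a configuration on an open set if it is smooth there and
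\be
\frac{\de\bL_f}{\de\psi}=0,\qquad
\frac{\de\bL_f}{\de g_{ab}}=\tfrac12T^{ab}\eps .
\label{rep}
\ee
We assume nothing about how $\bpi$ and $s$ are recovered from $\psi$.

Now let a configuration be stationary and axisymmetric. Away from the axis, use coordinates $(t,\varphi,x^1,x^2)$ adapted to the commuting Killing fields. Define the Bernoulli function $E=-\xi\cdot\bpi$ and the angular momentum per particle $j=\varphi\cdot\bpi$. If the flow is circular, the first and third equations of (\ref{euler}) hold automatically. The second equation, and the normalisation of $U^a$, become
\be
dE=\tT\,ds+\Omega\,dj,\qquad \mu|v|=E-\Omega j,\qquad\mbox{where }\tT=T|v| .
\label{circ}
\ee
Write $\nu=\sqrt{-g}\,nU^t$ for the number of particles per unit coordinate volume.

\medskip\noindent{\bf Theorem 1:} Fix a stationary axisymmetric configuration with circular flow. Suppose that at some point off the axis $n>0$, the state is non-barotropic, and $ds\wedge dj\neq0$. Let $D$ be a sufficiently small disc about this point in the $(x^1,x^2)$ plane, and let $u_0$ be the given value of $u=(E,\nu)$.

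(i) Every $u$ in some neighbourhood $\mathcal{U}$ of $u_0$ in $\cX$ determines a stationary axisymmetric configuration with circular flow, which agrees with the given one outside $D$.

(ii) For any fluid Lagrangian, there is only a meagre set of $u\in\mathcal{U}$ for which this configuration is represented by stationary axisymmetric fields over some nonempty open subset of $D$.

In particular, no fluid Lagrangian represents all stationary axisymmetric configurations by stationary axisymmetric fields.

\medskip\noindent{\bf Proof:}\\
(i) The one-forms $e^I=(dx^1,\,dx^2,\,d\varphi-\Omega\,dt)$ annihilate $v^a$, so the given fields can be written
\be
\bpi=-E\,dt+j\,d\varphi+\pi_1dx^1+\pi_2dx^2,\qquad
g=-\mu^{-2}\,\bpi\otimes\bpi+q_{IJ}\,e^I\otimes e^J,
\label{param}
\ee
with $q_{IJ}$ positive definite. We hold fixed $s$, $j$, $\pi_1$, $\pi_2$ and the conformal class of the matrix $q_{IJ}$, and let $E$ and $\nu$ vary freely.

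Since $ds\wedge dj\neq0$, the first equation of (\ref{circ}) defines $\tT$ and $\Omega$ in terms of $dE$. Since the state is non-barotropic, the implicit function theorem then defines $\mu$ through
\be
\frac{T(\mu,s)}{\mu}=\frac{\tT}{E-\Omega j}.
\label{mudef}
\ee
Finally, we fix the scale of $q_{IJ}$ by $n(\mu,s)\sqrt{\det q}=\nu$, and define $\bpi$ and $g$ by (\ref{param}). All of these are local expressions in $u$, defined when $u$ is $C^1$-close to $u_0$.

In the new metric $v^a=\xi^a+\Omega\varphi^a$ is parallel to $\pi^a$, and
\be
-\pi^a\pi_a=\mu^2,\qquad |v|=(E-\Omega j)/\mu,\qquad \sqrt{-g}=|v|\sqrt{\det q}.
\ee
Equation (\ref{mudef}) now says that $T|v|=\tT$, so (\ref{circ}) holds and we have a configuration. Moreover $\sqrt{-g}\,nU^t=\nu$. The new fields join smoothly to the old ones at the boundary of $D$.

(ii) Invariant fields $\psi$ have components which depend only on $(x^1,x^2)$. Let $L_f[g,\psi]$ be the coordinate density of $\bL_f$ with all $t$ and $\varphi$ derivatives set to zero. By covariance, $\bL_f$ has no explicit dependence on the coordinates. So total $t$ and $\varphi$ derivatives vanish on invariant fields, and the Euler--Lagrange expressions of $\bL_f$ reduce on such fields to those of $L_f$. Define
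\be
L[u,\psi]=L_f\big[g[u],\psi\big]-\big(\sqrt{-g}\,P\big)[u].
\ee
Along our family $\de s=0$ and $\de\bpi=-\de E\,dt$, so (\ref{varP}) gives
\be
\tfrac12\sqrt{-g}\,T^{ab}\de g_{ab}-\de(\sqrt{-g}\,P)=-\nu\,\de E .
\label{key}
\ee
If an invariant $\psi$ satisfies (\ref{rep}) over $W\subset D$, then by the chain rule and (\ref{key}),
\be
\frac{\de L}{\de E}=-\nu,\qquad \frac{\de L}{\de\nu}=0,\qquad \frac{\de L}{\de\psi}=0
\ee
on $W$. This is the system (\ref{hidden}), with $F=(-\nu,0)$ and
\be
K=\begin{pmatrix}0&-1\\0&0\end{pmatrix}.
\ee
This operator is nowhere self-adjoint. By Lemma 2, $u$ lies in the meagre set $\cM$. $\Box$
\medskip

The hypotheses can be met for every equation of state with a non-barotropic state $(\mu_*,s_*)$, of temperature $T_*$ say. Near $x=0$, apply the construction in (i) to $s=s_*+x^1$, $j=x^2$ and $E=\mu_*+T_*x^1$. For a global example, start with a static axisymmetric body in which $ds\neq0$ at a non-barotropic point, and insert in (\ref{param}) a suitable small $j$ supported near that point. Equation (\ref{circ}) continues to hold with $\Omega=0$. The obstruction is local, so it does not depend on whether a black hole is present.

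The conclusion also survives if $L$ depends smoothly on finitely many constants $c$ which may be chosen separately for each configuration. These could be parameters in the Lagrangian, or the slopes of potentials which are linear in $t$ or $\varphi$ and appear only through their gradients. To see this, regard each $c$ as a further field and add $\Lambda^1\dee_1c+\Lambda^2\dee_2c$ to $L$. The new equations say that $c$ is constant and that $\dee_1\Lambda^1+\dee_2\Lambda^2=\dee L/\dee c$. The latter can always be solved locally, so Lemma 2 applies as before. A countable collection of such families fails too, since a countable union of meagre sets is meagre.

The proof uses both symmetries. It says nothing about dynamical fields which are stationary but depend on $\varphi$. It also uses the freedom to choose $E$ as a function of two variables. This freedom is absent for an isentropic fluid, and we exploit its absence in section 4.3.

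\section{First laws with surface integrals}
Let $\bL_g$ be any covariant Lagrangian for the metric. We fix an asymptotically flat solution of this theory coupled to a perfect fluid, with a stationary axisymmetric metric and a bifurcate Killing horizon generated by $\xi^a+\Omega_H\varphi^a$. We assume that the exterior has coordinates $(t,x^i)$, with $x\in\mathbb{R}^3$ and $r=|x|>1$, in which $\xi=\dee/\dee t$. The slice $\Sigma=\{t=0\}$ is spacelike and ends on $\cH$ at $r=1$. The flow is stationary and occupies the open set $\cF=\{n>0\}$, whose closure meets $\Sigma$ in a compact set away from $\cH$.

We make the usual idealisation that all fields are smooth, including at the surface of the fluid. Thus $P$ is a smooth function of $\mu^2=-\pi^a\pi_a$ and $s$. It vanishes for $\mu^2\le\mu_0(s)^2$, where $\mu_0>0$, and has $n>0$ otherwise; $T$ extends smoothly across this threshold. The fields $\bpi$ and $s$ are defined everywhere, but outside $\cF$ it matters only that $\mu^2\le\mu_0^2$. There $\bN$, $T^{ab}$ and their first variations vanish. A {\em physical perturbation} is any smooth, asymptotically flat solution $(\de g_{ab},\de\bpi,\de s)$ of the linearised gravitational and fluid equations. It need have no symmetry.

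We use the following result of \cite{IW}, in the form given in \cite{Iyer}. For $\bL=\bL_g+\bL_f$, define the symplectic potential $\syp$ as the boundary term in $\de\bL$. Define the Noether charge on solutions by $d\bQ[\xi]=\syp(\mathcal{L}_\xi\phi)-\xi\cdot\bL$, where $\phi$ stands for all the dynamical fields. If these fields are stationary, and $\de\phi$ solves the linearised equations with $\de\xi^a=\de\varphi^a=0$, then the two-form $\bk=\de\bQ[\xi]-\xi\cdot\syp$ is closed. It is a sum $\bk_g+\bk_f$ of gravitational and fluid parts. The integral of $\bk_g$ over $S^\infty$ is the variation of the mass, which we assume to be defined as in \cite{IW}. Its integral over $\cH$ is $(\kappa/2\pi)\de\cS+\Omega_H\de J_H$. Hence
\be
\de M=\frac{\kappa}{2\pi}\de\cS+\Omega_H\de J_H+\int_\cH\bk_f-\int_{S^\infty}\bk_f .
\label{iw}
\ee
In general relativity $M$ is the ADM mass and $\cS=A/4$.

\subsection{A family of fluid Lagrangians}
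Take as dynamical fields the scalars $\Phi,\theta,s,y^i,p_i$ ($i=1,2,3$) and $w$, a one-form $\ba$, and a two-form $\bb$. Fix a smooth function $h(y,p,s)$, and set
\begin{align}
\bpi&=d\Phi+p_i\,dy^i+\theta\,ds-h\,\ba,\label{pih}\\
\bL_h&=P\eps-\bbe\wedge d\ba,\qquad \bbe\equiv w\,\bb .\label{Lh}
\end{align}
When $h=0$ the first term of (\ref{Lh}) is the velocity-potential Lagrangian of Schutz \cite{Schutz}, in the form given by Brown \cite{Brown}. When $h=1$, $\bbe$ is a two-form potential for the particle current, as in Carter's formulation \cite{carter}. It is a classical observation that Clebsch potentials may obey Hamilton's equations with an arbitrary Hamiltonian (\cite{Lamb}, \S167). We use $h$ as that Hamiltonian, and replace the time coordinate by the dynamical one-form $\ba$. The factor $w$ will allow $\ba$ to be smooth at the horizon.

\medskip\noindent{\bf Lemma 3:} For any $h$, every solution of the equations of motion of $\bL_h$ represents a configuration, and every configuration is locally so represented where $n>0$. The fluid part of $\bk$ is
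\be
\bk_f=-(\xi\cdot\ba)\,\de\bbe+(\xi\cdot\bbe)\wedge\de\ba+\lambda\,\xi\cdot\bN,
\qquad \lambda\equiv\de\Phi+p_i\de y^i+\theta\,\de s .
\label{kf}
\ee

\noindent{\bf Proof:}\\
We have
\be
\de\bpi=d\lambda+\de p_i\,dy^i-\de y^i\,dp_i+\de\theta\,ds-\de s\,d\theta-\de h\,\ba-h\,\de\ba .
\ee
Inserting this in (\ref{varP}) shows that the stress-energy tensor is that of (\ref{thermo}), and that
\be
\syp_f=-\lambda\bN-\bbe\wedge\de\ba .
\ee
The equations for $\Phi$, $\ba$, $\bb$ and $w$ are
\be
d\bN=0,\qquad d\bbe=h\bN,\qquad w\,d\ba=0,\qquad \bb\wedge d\ba=0 .
\label{eom1}
\ee
Write a dot for $U^a\nabla_a$ and set $\sigma=U\cdot\ba$. The remaining equations are $n$ times
\be
\dot y^i=\sigma\frac{\dee h}{\dee p_i},\qquad
\dot p_i=-\sigma\frac{\dee h}{\dee y^i},\qquad
\dot\theta=T-\sigma\frac{\dee h}{\dee s},\qquad \dot s=0 .
\label{eom2}
\ee
These imply $\dot h=0$ in the fluid. On the open set where $d\ba\neq0$ we have $w=0$, and so $h\bN=d\bbe=0$. Thus $h\,d\ba=0$ in the fluid, and
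\be
U\cdot d\bpi=\dot p_i\,dy^i-\dot y^i\,dp_i+\dot\theta\,ds-\dot s\,d\theta
+\sigma\,dh-\dot h\,\ba-h\,U\cdot d\ba=T\,ds .
\label{geteuler}
\ee
This establishes (\ref{euler}).

Conversely, take a configuration, and local coordinates $(t,x^i)$ in which $t=0$ is spacelike. Set $\ba=dt$ and $w=1$. Using the given $U^a$, $T$, $\mu$ and $s$, integrate (\ref{eom2}) and the equation $\dot\Phi=-\mu-p_i\dot y^i+\sigma h$ along the flow lines, from the data
\be
y^i=x^i,\qquad p_i=\pi_i,\qquad \theta=\Phi=0\qquad\mbox{at }t=0 .
\label{data}
\ee
Let $\hat\bpi$ be the resulting right side of (\ref{pih}). By the equation for $\Phi$ and the calculation (\ref{geteuler}),
\be
U\cdot(\hat\bpi-\bpi)=0,\qquad U\cdot d(\hat\bpi-\bpi)=0 .
\label{transport}
\ee
So $\hat\bpi-\bpi$ is orthogonal to the flow and Lie transported by it. Its pullback to $t=0$ vanishes, and therefore $\hat\bpi=\bpi$. The form $h\bN$ is closed, so it has a local potential $\bb$.

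Finally, the fluid part of the Noether current is
\be
\syp_f(\mathcal{L}_\xi\phi)-\xi\cdot\bL_h
=-(\xi\cdot\bpi)\bN-P\,\xi\cdot\eps-d\big[(\xi\cdot\ba)\bbe\big]
+(\xi\cdot\ba)(d\bbe-h\bN)+(\xi\cdot\bbe)\wedge d\ba .
\ee
The first two terms are the stress-energy current, which cancels the gravitational constraint term on solutions. The last two vanish by (\ref{eom1}). Hence $\bQ_f[\xi]=-(\xi\cdot\ba)\bbe$, and (\ref{kf}) follows. $\Box$

\subsection{The first law for an arbitrary stationary flow}
In the fluid write $U^a=v^a/|v|$, with $v=\dee/\dee t+V^i\dee/\dee x^i$. As before, put $E=-\xi\cdot\bpi$, $\tT=T|v|$ and $\tmu=(\mu-Ts)|v|$. Since $v\cdot\bpi=-\mu|v|$, we have
\be
E=\tmu+\tT s+V^i\pi_i .
\label{Esplit}
\ee
Choose radii $1<r_1<r_2<r_3<r_4$ with $\bar\cF$ inside the shell $r_3<r<r_4$. Multiplying $\bpi$ by a cutoff function in the vacuum region does not alter the physical fields. We may therefore assume that $\bpi$ is supported in this shell, and that $s$ is constant near the horizon. Extend $V^i$ and $\tT$ from a neighbourhood of $\bar\cF$ to smooth functions on $\mathbb{R}^3$ supported in the shell, and extend $\tmu$ by (\ref{Esplit}). We choose
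\be
h(y,p,s)=\tmu(y)+\tT(y)\,s+V^i(y)\,p_i .
\label{hchoice}
\ee
From now on this is a fixed function, which is not varied.

\medskip\noindent{\bf Theorem 2:} Consider the theory $\bL_g+\bL_h$, with $h$ given by (\ref{hchoice}).

(i) The background is represented by dynamical fields which are stationary and smooth everywhere, including at the bifurcation sphere.

(ii) Every physical perturbation is represented by a solution of the linearised equations about these fields.

(iii) Every solution of the linearised equations satisfies
\be
\de M=\frac{\kappa}{2\pi}\de\cS+\Omega_H\de J_H+\de\cC,\qquad
\cC\equiv\int_{S^\infty}\bbe .
\label{law1}
\ee

(iv) In terms of the physical fields,
\be
\de\cC=\int_\Sigma\left[\tmu\,\de\bN+\tT\,\de(s\bN)+V^i\de(\pi_i\bN)\right].
\label{vol1}
\ee

\noindent{\bf Proof:}\\
(i) Let $\eta(r)$ rise smoothly from $0$ to $1$ between $r_1$ and $r_2$. Let $w(r)$ do the same between $r_2$ and $r_3$. For a form $\bal$ which vanishes when $r\le r_3$, let $I\bal$ be the integral of $\dee_r\cdot\bal$ outwards along the radial lines, taken componentwise in the coordinates $t$, $r$ and the angles. Then $I$ commutes with time translations, and $dI\bal=\bal$ when $\bal$ is closed. Set
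\be
y^i=\eta x^i,\qquad p_i=\pi_i,\qquad \Phi=\theta=0,\qquad
\ba=\eta\,dt,\qquad \bb=I(E\bN).
\label{bg}
\ee
These fields are stationary. They vanish near the horizon, as does $w$, so they extend smoothly across it.

For $r\le r_3$ we have $h=0$ and $p_i=0$. For $r\ge r_3$ we have $y^i=x^i$, and $h=E$ by (\ref{Esplit}). So (\ref{pih}) reproduces $\bpi$ everywhere.

In the fluid $\sigma=1/|v|$. The equations (\ref{eom2}) for $\dot y^i$, $\dot\theta$ and $\dot s$ hold by inspection. By (\ref{Esplit}), the equation for $\dot p_i$ reads
\be
V^k\dee_k\pi_i=-\left(\dee_i\tmu+s\,\dee_i\tT+\pi_k\dee_iV^k\right)
=-\dee_iE+\tT\dee_is+V^k\dee_i\pi_k .
\ee
This is the $i$th component of the Euler equation $v\cdot d\bpi=\tT ds$. It follows that $\dot h=0$, so $h\bN=E\bN$ is closed. The form $\bb$ is supported where $w=1$, and both $w$ and $\bb$ vanish where $d\ba\neq0$. Hence (\ref{eom1}) holds.

(ii) In $\cF$ the fields (\ref{bg}) are those produced by the construction in Lemma 3, with data (\ref{data}). We linearise that construction, keeping $\de\ba=0$ and $\de w=0$. This gives linear ordinary differential equations for $\de y^i$, $\de p_i$, $\de\theta$ and $\de\Phi$ along the flow lines. Their data on $\Sigma$ are $\de p_i=\de\pi_i$ and $\de y^i=\de\theta=\de\Phi=0$.

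The coefficients are smooth near $\bar\cF$. The extended vector field $v^a$ is complete, and $\bar\cF$ is a union of its orbits. After cutting off the coefficients and data away from $\bar\cF$, we therefore obtain smooth solutions for all $t$. The linearisation of (\ref{transport}) shows that these reproduce $\de\bpi$ in $\cF$.

Outside $\cF$ both $\bN$ and $\de\bN$ vanish, so the equations proportional to $n$ impose nothing there. The form $\de(h\bN)$ is closed and supported in $\bar\cF$. Setting $\de\bb=I\de(h\bN)$ solves the remaining linearised equations.

(iii) Near $\cH$ the background has $\ba=\bbe=\bN=0$, so $\bk_f=0$ there by (\ref{kf}). On a large sphere $\bN=0$ and $\xi\cdot\ba=1$. Also $d(\xi\cdot\bbe)=\mathcal{L}_\xi\bbe-\xi\cdot d\bbe=0$ there, and the linearisation of $w\,d\ba=0$ gives $d\,\de\ba=0$. Closed one-forms on a sphere are exact, so $(\xi\cdot\bbe)\wedge\de\ba$ integrates to zero. Thus $\int_{S^\infty}\bk_f=-\de\cC$, and (\ref{iw}) becomes (\ref{law1}).

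(iv) By (\ref{law1}), $\de\cC$ depends only on the physical perturbation, so we may evaluate it on the solution constructed in (ii). Stokes' theorem gives $\de\cC=\int_\Sigma\de(h\bN)$. On $\Sigma$ that solution has $\de y^i=0$ and $\de p_i=\de\pi_i$ in the fluid. Equation (\ref{hchoice}) then gives (\ref{vol1}). $\Box$
\medskip

For circular flow, with $\Sigma$ axisymmetric, the last term of (\ref{vol1}) is $\Omega\,\de(j\bN)$. So (\ref{law1}) reduces to (\ref{bch}) in general relativity. For general flows the volume integral is an Eulerian version of the one found in \cite{FUS}. The new feature is that it equals the variation of a Gauss-law charge, in a theory whose background fields are all stationary. The combination $M-\cC$ is the canonical energy of that theory in the sense of \cite{IW}. It plays the part of the energy--Casimir functional of hydrodynamic stability theory \cite{HMRW}, which is likewise chosen to suit the equilibrium.

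The fields $y^i$ in (\ref{bg}) are not axisymmetric, and (\ref{iw}) does not require them to be. For an axisymmetric flow we can have both symmetries away from the axis. Use cylindrical coordinates with $x^3=\varphi$, so that $h$ does not depend on $y^3$. Replace $dy^3$ in (\ref{pih}) by an independent one-form $\ba'$, and add $w\,\bb'\wedge d\ba'$ to the Lagrangian. The new equations are $w\,d\ba'=0$ and $d(w\bb')=p_3\bN$. The second implies $\dot p_3=0$, and the derivation of (\ref{geteuler}) goes through as before. The background has $\ba'=d\varphi$ and $\bb'=I(j\bN)$, both of which are invariant. Thus each configuration in Theorem 1 has an invariant representation over $D$ in {\em some} Lagrangian, although no one Lagrangian serves for more than a meagre set of them.

\subsection{A single Lagrangian for isentropic tori}
Now let the fluid be isentropic, and choose the zero of entropy so that $s=0$. For circular flow $\tmu=\mu|v|$, and (\ref{circ}) becomes
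\be
d\tmu+j\,d\Omega=0 .
\label{vz}
\ee
So $\tmu$ and $\Omega$ have common level surfaces, the von Zeipel cylinders \cite{Abr}. We consider tori in which these surfaces are nested in the usual way. Precisely, we assume that the $x^i$ can be chosen so that, in the associated cylindrical coordinates $(\varpi,z,\varphi)$:
\begin{itemize}
\item[(a)] the axial Killing field is $\dee/\dee\varphi$, and $dz$ is spacelike for $\varpi>1$;
\item[(b)] $\bar\cF$ lies in $\varpi>1$;
\item[(c)] near $\bar\cF$ the flow is circular, and $\Omega$ and $\tmu$ are functions of $\varpi$ alone.
\end{itemize}
The condition on $dz$ is automatic if the orbits of the isometry group are timelike. The rotation law $\Omega(\varpi)$ is arbitrary.

The dynamical fields are scalars $f,\ell,y^A,p_A$ ($A=1,2$) and one-forms $\ba,\ba',\bc,\bc'$. We set
\begin{align}
\bpi&=p_A\,dy^A+\ell\,\ba'-\ba,\qquad \bbe=\bc\wedge df,\qquad \bbe'=\bc'\wedge df,\label{piis}\\
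\bL_f&=P\eps-\bbe\wedge d\ba+\bbe'\wedge d\ba' .\label{Lis}
\end{align}
The only free function here is the equation of state.

\medskip\noindent{\bf Theorem 3:} Every solution of the equations of motion of (\ref{Lis}) represents an isentropic configuration. Every background satisfying (a)--(c) is represented by smooth, stationary, axisymmetric fields. Every isentropic physical perturbation of it is represented by a solution of the linearised equations in which $f$, $\ba$ and $\ba'$ are unperturbed near infinity. For all such solutions
\be
\de M=\frac{\kappa}{2\pi}\de\cS+\Omega_H\de J_H
+\int_{S^\infty}\left(\tmu\,\de\bbe+\Omega\,\de\bbe'\right),
\label{law2}
\ee
where $\tmu$ and $\Omega$ are continued to infinity as functions of $\varpi$. The last term equals $\int_\Sigma[\tmu\,\de\bN+\Omega\,\de(j\bN)]$.

\medskip\noindent{\bf Proof:}\\
By (\ref{varP}), the stress-energy tensor is that of the fluid, and the equations of motion are
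\begin{gather}
d\bc\wedge df=\bN,\qquad d\bc'\wedge df=\ell\bN,\qquad
df\wedge d\ba=df\wedge d\ba'=0,\label{is1}\\
dy^A\wedge\bN=\ba'\wedge\bN=d(p_A\bN)=0,\label{is2}\\
d\bc\wedge d\ba=d\bc'\wedge d\ba' .\label{is3}
\end{gather}
Hence $d\bN=0$. In the fluid $df\neq0$, and $f$, $\ell$, $y^A$ and $p_A$ are constant along the flow. By (\ref{is1}) we may write $d\ba=df\wedge\bal$ and $d\ba'=df\wedge\bal'$ there. Then (\ref{is3}) says that $U\cdot(\ell\bal'-\bal)=0$. Every one-form on the right of
\be
d\bpi=dp_A\wedge dy^A+d\ell\wedge\ba'+df\wedge(\ell\bal'-\bal)
\ee
therefore annihilates $U^a$, and the Euler equation $U\cdot d\bpi=0$ follows.

To represent the background, choose $1<\varpi_1<\varpi_2<\varpi_3$ with $\bar\cF$ in $\varpi>\varpi_3$. Let $\eta(\varpi)$ rise from $0$ to $1$ between $\varpi_1$ and $\varpi_2$. Extend $\tmu(\varpi)$, $\Omega(\varpi)$, $j$ and the meridional components $\pi_A$ from a neighbourhood of $\bar\cF$, keeping them invariant and supported in $\varpi>\varpi_3$. Set
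\be
f=y^1=\eta\varpi,\quad y^2=\eta z,\quad p_A=\pi_A,\quad \ell=j,\quad
\ba=\tmu\,dt,\quad \ba'=\eta\,d\varphi-\Omega\,dt .
\ee
These fields vanish near the axis and the horizon, and they reproduce $\bpi$ near $\bar\cF$.

Further out, (\ref{piis}) might violate the vacuum condition $\mu^2\le\mu_0^2$. To prevent this, add to $p_2$ an invariant function which vanishes near $\bar\cF$ and for $\varpi\le\varpi_2$. In the neighbourhood in (c), and in the region $\varpi_2\le\varpi\le\varpi_3$, we have $\pi^a\nabla_az=0$, so this addition can only lower $\mu^2$. Everywhere else we take the function large enough to make $\bpi$ spacelike.

Next, suppose that a closed three-form is supported in $\bar\cF$ and has the form $\boldsymbol{\gamma}\wedge d\varpi$. Then $\boldsymbol{\gamma}$ is closed on each cylinder of constant $\varpi$. Integrating $\dee_z\cdot\boldsymbol{\gamma}$ from $z=-\infty$ gives a one-form $\bc$ with $d\bc\wedge d\varpi=\boldsymbol{\gamma}\wedge d\varpi$. This operation commutes with both symmetries. Applied to $\bN$ and $j\bN$, it defines $\bc$ and $\bc'$. Equations (\ref{is1}) and (\ref{is2}) now hold. Equation (\ref{is3}) becomes $(\tmu_{,\varpi}+j\Omega_{,\varpi})\,\bN\wedge dt=0$, which follows from (\ref{vz}).

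Now take a physical perturbation, and normalise $v^a$ by $v\cdot dt=1$. Solve $[v,\zeta]=\de v$ along the flow lines near $\bar\cF$, with $\zeta^a=0$ on $\Sigma$, and cut off $\zeta^a$ in the vacuum region. The gauge perturbation generated by $\zeta^a$ is represented by the Lie derivatives of the dynamical fields. It changes neither the pullbacks of forms to $\Sigma$ nor the surface integrals. After adding it we may assume that $\de v^a=0$ in the fluid. The linearised fluid equations then give
\be
v\cdot d\,\de\bpi=0,\qquad v\cdot\de\bN=0,\qquad d\,\de\bN=0 .
\ee
Define $\tau$ by $v\cdot d\tau=v\cdot\de\bpi$, with $\tau=0$ on $\Sigma$. The form $\de\bpi-d\tau$ is orthogonal to the flow and Lie transported by it. Therefore, in the fluid,
\be
\de\bpi-d\tau=\de p_A\,dy^A+\de\ell\;d(\varphi-\Omega t),
\ee
where the functions $\de p_A$ and $\de\ell$ so defined are constant along the flow, and $\de\ell=\de j$ on $\Sigma$. Extend $\tau$, $\de p_A$ and $\de\ell$ with spatially compact support in $\varpi>\varpi_3$, and set
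\be
\de f=\de y^A=0,\qquad \de\ba'=0,\qquad
\de\ba=-d\tau+t\,\de\ell\;\Omega_{,\varpi}\,d\varpi .
\ee
With these choices (\ref{piis}) reproduces $\de\bpi$ in the fluid. Obtain $\de\bc$ and $\de\bc'$ from $\de\bN$ and $\de(\ell\bN)$ by the same $z$ integration as before. The linearisations of (\ref{is1}) and (\ref{is2}) hold by inspection. The linearised difference of the two sides of (\ref{is3}) is
\be
\left[\tmu_{,\varpi}\,\de\bN-\Omega_{,\varpi}\,\de\ell\,\bN+\Omega_{,\varpi}\,\de(\ell\bN)\right]\wedge dt
=(\tmu_{,\varpi}+j\Omega_{,\varpi})\,\de\bN\wedge dt=0 .
\ee
So the perturbation is represented.

Finally, as in Lemma 3, one finds
\begin{align}
\syp_f&=-p_A\de y^A\,\bN-\bbe\wedge\de\ba+\bbe'\wedge\de\ba'
+\de f\,(\bc\wedge d\ba-\bc'\wedge d\ba'),\\
\bQ_f[\xi]&=-(\xi\cdot\ba)\bbe+(\xi\cdot\ba')\bbe' .
\end{align}
Thus $\bk_f$ vanishes near $\cH$, and equals $-\tmu\,\de\bbe-\Omega\,\de\bbe'$ near infinity. Equation (\ref{iw}) gives (\ref{law2}). For the solution just constructed, $\de\bbe$ and $\de\bbe'$ each contain a factor $d\varpi$, so
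\be
d(\tmu\,\de\bbe+\Omega\,\de\bbe')=\tmu\,\de\bN+\Omega\,\de(\ell\bN).
\ee
Stokes' theorem gives the stated volume integral. By (\ref{law2}), any other solution representing the same physical perturbation gives the same value. $\Box$
\medskip

The potentials $\bbe$ and $\bbe'$ carry the particle number and angular momentum of each von Zeipel cylinder along that cylinder to infinity. Since $\tmu$ and $\Omega$ are constant on each cylinder, the volume integral in (\ref{bch}) can be read off there. The surface law of \cite{Iyer} allows only $j=0$ among circular flows, whereas (\ref{law2}) allows any rotation law consistent with (a)--(c). We do not know whether one Lagrangian can also cover isentropic flows whose von Zeipel surfaces close up inside the fluid. Those flows are covered by Theorem 2.

\section*{Appendix: An invariant formulation with an empty first law}
The metrics in Theorem 1 are not required to solve a gravitational field equation. Here we show that the theorem would be false if we asked only for the solutions of one fixed theory $\bL_g$ coupled to the fluid. The construction doubles the fields, in the spirit of Bateman \cite{Bateman}.

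We work where $n>0$, and write the equation of state as $\rho(n,s)$. Take as dynamical fields two metrics $g$ and $g'$, a three-form $\bN$, and scalars $s$, $\Phi$ and $\theta$. Let $n$ and $n'$ be the number densities obtained from $\bN$ with the two metrics, and set
\be
\bL=\big[\bL_g(g)-\rho(n,s)\,\eps\big]-\big[\bL_g(g')-\rho(n',s)\,\eps'\big]
-(d\Phi+\theta\,ds)\wedge\bN .
\ee
The equation for $g$ is the gravitational field equation with a perfect fluid source. The equations for $\Phi$ and $\theta$ conserve particle number and entropy. The Bianchi identity for $\bL_g$ then gives the Euler equation. So every solution yields a solution of the gravity--fluid system.

Conversely, given a solution of that system, put $g'=g$ and $\Phi=\theta=0$. The equation for $g'$ coincides with that for $g$. In the equations for $\bN$ and $s$, the contributions of the two brackets cancel. All the equations therefore hold, and the dynamical fields inherit every symmetry of the physical ones.

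This does not give a useful first law. When a perturbation is represented in the same way, with $\de g'=\de g$, the Noether charges and symplectic potentials of the two brackets cancel, and the Iyer--Wald identity reads $0=0$.

\end{document}
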